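\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{The existence of girth-regular graphs is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C38, 05C25, 03D35}

\begin{abstract}
The signature of a girth-regular graph lists the numbers of shortest cycles through the edges at a vertex. Poto\v{c}nik and Vidali asked which signatures occur. We prove that no algorithm answers this question. It remains undecidable when the girth is $3$ and the signature has at most $r$ distinct entries, where $r$ is an absolute constant. We also prove that it is undecidable whether a given sequence is the signature of a finite vertex-transitive graph.
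\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\G$ be a graph of finite girth $g$, and let $\epsilon(e)$ be the number of $g$-cycles through an edge $e$. The values of $\epsilon$ on the edges at a vertex, in non-decreasing order, form the {\em signature} of that vertex. If this sequence is the same at every vertex, then $\G$ is {\em girth-regular}. Poto\v{c}nik and Vidali~\cite{pv19} introduced these graphs as a common generalisation of vertex-transitive and distance-regular graphs. Their paper is built around the following problem.

\begin{question}[\cite{pv19}]
\label{q:main}
Given $g$ and a sequence $\sigma=(a_1,\dots,a_k)$ of integers, is there a finite girth-regular graph of girth $g$ with signature $\sigma$?
\end{question}

They proved that $a_k\le (k-1)^{\lfloor g/2\rfloor}$ is necessary, and they classified the cubic graphs of girth at most $5$. Cubic vertex-transitive graphs of girth $6$ were treated in~\cite{pv22}. Signatures just below the upper bound were excluded in~\cite{kms22} for even girth, and in~\cite{jjp25,hkly26,jl26} for odd girth. Constant signatures, which define the edge-girth-regular graphs of~\cite{jkm18}, have been studied by exhaustive generation~\cite{gj24} and by arguments for individual parameters~\cite{d24}.

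We show that such results cannot be completed to an effective answer to Question~\ref{q:main}. Call a sequence {\em finitely realisable} if it is the signature of a finite girth-regular graph of girth $3$. Call it {\em unrealisable} if it is not the signature of any girth-regular graph of girth $3$, finite or infinite.

\begin{theorem}
\label{the:main}
There is an absolute constant $r$ such that, among the sequences with at most $r$ distinct entries, no recursive set contains every finitely realisable sequence and no unrealisable one. In particular, Question~\ref{q:main} is undecidable, even for $g=3$ and for signatures with at most $r$ distinct entries.
\end{theorem}

The undecidable problem thus has a fixed number of integer parameters. Given $k_1,\dots,k_r$ and distinct $\lambda_1,\dots,\lambda_r$, it asks for a finite graph of valence $k_1+\dots+k_r$ in which, for each $i$, every vertex is on $k_i$ edges that lie in exactly $\lambda_i$ triangles.

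The motivation in~\cite{pv19} came from vertex-transitive graphs. Restricting to them does not make the question decidable.

\begin{theorem}
\label{the:vt}
Let $\mathcal{C}$ be a class of finite girth-regular graphs of girth $3$ that contains all finite connected Cayley graphs of girth $3$. Then the set of signatures of the graphs in $\mathcal{C}$ is not recursive. In particular, it is undecidable whether a given sequence is the signature of a finite vertex-transitive graph of girth $3$.
\end{theorem}

For graphs of given valence and girth, the order of a smallest example has an explicit upper bound. Theorem~\ref{the:main} rules out such a bound when the signature is prescribed.

\begin{corollary}
\label{cor:main}
The following hold already for sequences with at most $r$ distinct entries.
\begin{enumerate}[(a)]
\item No computable function of $k$ bounds the order of a smallest graph realising a finitely realisable sequence of length $k$.
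\item Some sequence is the signature of an infinite girth-regular graph of girth $3$, but is not finitely realisable.
\end{enumerate}
\end{corollary}

The closest earlier results concern prescribed neighbourhoods. Bulitko~\cite{b73} proved that it is undecidable whether a given finite graph is the neighbourhood of every vertex in some possibly infinite graph. Related problems with a prescribed family of balls were considered by Winkler~\cite{w83} and Cs\'oka~\cite{c12}. In these problems the input is a local structure, and a computation can be written into it. A signature of girth $3$ gives only the degree sequence of the neighbourhood. In Theorem~\ref{the:main}, even this sequence is described by boundedly many numbers.

In Section~\ref{sec:part} we show that suitable triangle counts force a graph to consist of cliques that overlap in a prescribed way. This reduces a problem about systems of partitions to Question~\ref{q:main}. Undecidable problems about partitions were found by K\"uhne and Yashfe~\cite{ky22} and, in the language of random variables, by Li~\cite{l23}. From~\cite{ky22} we take the use of Dowling geometries and the device of reducing to a finite list of instances. Theorem~\ref{the:vt} is proved in Section~\ref{sec:vt}. In Section~\ref{sec:bounded} we fix the number of partitions and pass the whole input through the sizes of their classes, which gives Theorem~\ref{the:main}.

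Graphs are simple and locally finite. Permutations act on the right unless stated otherwise.

\section{Signatures and partition systems}
\label{sec:part}

\subsection{Partition systems}

An equivalence relation has {\em size} $n$ if all its classes have exactly $n$ elements. Two equivalence relations are {\em disjoint} if no two distinct points are related by both.

A {\em partition system} $\cP$ consists of integers $n_1,\dots,n_m\ge 2$, where $m\ge1$, and a finite list of conditions. Each condition has the form ``$E_i\subseteq E_j$'' or ``$E_i$ and $E_j$ are disjoint''. A {\em solution} is a non-empty set $V$ with equivalence relations $E_1,\dots,E_m$ of sizes $n_1,\dots,n_m$ that satisfy the conditions.

The {\em graph of a solution} has vertex-set $V$, and two distinct points are adjacent if some $E_i$ relates them. For an edge $e$ of this graph, let $I(e)$ be the set of all $i$ such that $E_i$ relates its ends, and let $\beta(e)$ be the number of triangles on $e$. The {\em profile} of $v\in V$ is the multiset of the pairs $(I(e),\beta(e))$, taken over the edges at $v$. A solution is {\em uniform} if all its points have the same profile.

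A subgroup $H$ of a finite group $K$ defines the {\em coset relation} on $K$, whose classes are the sets $vH$. A {\em group solution} is a solution in which $V=K$ and every $E_i$ is a coset relation. It is uniform, since left multiplication preserves all the relations.

\begin{proposition}
\label{prop:red}
From a partition system $\cP$ with $m$ relations one can compute a finite set $\Sigma(\cP)$ of sequences with the following properties.
\begin{enumerate}[(a)]
\item Suppose that $\cP$ has a finite uniform solution whose profile has $t$ distinct elements. Then some $\sigma\in\Sigma(\cP)$ with at most $2m+t$ distinct entries is the signature of a finite connected girth-regular graph of girth $3$. For a group solution, this graph can be chosen to be a Cayley graph.
\item If some $\sigma\in\Sigma(\cP)$ is the signature of a girth-regular graph $\G$ of girth $3$, finite or not, then $\cP$ has a solution on the set $V(\G)$.
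\end{enumerate}
\end{proposition}

We first define $\Sigma(\cP)$. Let $h=\sum_i(n_i-1)$. Consider multisets $P$ of pairs $(I,b)$, where $\emptyset\ne I\subseteq\{1,\dots,m\}$ and $b\in\{0,\dots,h\}$. Call $P$ {\em admissible} if the following hold:
\begin{itemize}
\item each $i$ lies in exactly $n_i-1$ of the sets $I$, counted with multiplicity;
\item for each condition $E_i\subseteq E_j$, every $I$ that contains $i$ contains $j$;
\item for each condition that $E_i$ and $E_j$ be disjoint, no $I$ contains both $i$ and $j$.
\end{itemize}
An admissible multiset has at most $h$ elements, so all of them can be listed. The profile of a point in any solution is admissible.

To each index $i$ we attach two {\em levels}, $2i-1$ and $2i$, and we write $i(j)=\lceil j/2\rceil$. For $j=1,\dots,2m$ define recursively
\[
R_j=(2m+1)h+\sum_{l<j}q_l,\qquad c_j=8R_j^2,\qquad q_j=n_{i(j)}(c_j-1),
\]
and put $\Delta_j=n_{i(j)}c_j-1=q_j+n_{i(j)}-1$. Then
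\begin{equation}
\label{eq:sizes}
q_j\ge 8R_j^2\qquad\text{and}\qquad q_j\le \Delta_j-1\le q_j+h.
\end{equation}
For an admissible $P$, let $\sigma(P)$ be the non-decreasing sequence that consists of
\begin{itemize}
\item $q_j$ entries equal to $\Delta_j-1$, for each level $j$, and
\item one entry equal to $b+\sum_{j\,:\,i(j)\in I}q_j$, for each element $(I,b)$ of $P$.
\end{itemize}
Let $\Sigma(\cP)$ be the set of all the sequences $\sigma(P)$.

\subsection{From solutions to graphs}

\begin{proof}[Proof of Proposition~\ref{prop:red}(a)]
Let $V$ be a finite uniform solution with profile $P$. A {\em coordinate} is a pair $(j,C)$, where $j$ is a level and $C$ is a class of $E_{i(j)}$. Let $A$ be the additive group of all functions $\varphi$ that assign to each coordinate $(j,C)$ an element of $\Z_{c_j}$. Define a graph $\G$ on $V\times A$ by joining $(v,\varphi)$ and $(v',\varphi')$ in the following two cases:
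\begin{itemize}
\item $\varphi=\varphi'$, and $vv'$ is an edge of the graph of the solution;
\item $\varphi$ and $\varphi'$ differ in exactly one coordinate $(j,C)$, and $v,v'\in C$.
\end{itemize}
Each vertex is on $q_j$ edges of the second kind with level $j$.

If one edge of a triangle changes the coordinate $(j,C)$, then a second edge changes it too. The three vertices then have their first components in $C$, and their second components agree outside $(j,C)$. Fixing the second component outside $(j,C)$ and letting the first range over $C$ gives a clique of order $n_{i(j)}c_j=\Delta_j+1$. An edge of the second kind with level $j$ therefore lies in exactly $\Delta_j-1$ triangles.

An edge of the first kind over $e=vv'$ lies in $\beta(e)$ triangles on which $\varphi$ is constant. It also lies in $q_j$ further triangles for each level $j$ with $i(j)\in I(e)$, and in no others. So $\G$ has girth $3$ and signature $\sigma(P)$, which has at most $2m+t$ distinct entries. The same is true of each component of $\G$.

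For a group solution, $K$ permutes the coordinates by left multiplication, and so acts on $A$ on the left. The maps $(v,\varphi)\mapsto(kv,\psi+k\varphi)$, with $k\in K$ and $\psi\in A$, form a regular group of automorphisms of $\G$. Hence every component of $\G$ is a Cayley graph.
\end{proof}

\subsection{From graphs to solutions}

A $\Delta$-regular graph in which every edge lies in $\Delta-1$ triangles is a disjoint union of complete graphs. We need a version of this fact that allows a sparse set of extra edges to supply some of the triangles.

\begin{lemma}
\label{lem:clique}
Let $R\ge1$ and $\Delta\ge 8R^2$. Let $X$ be a $\Delta$-regular spanning subgraph of a graph $\G$, and let $L$ be the set of the remaining edges. Suppose that
\begin{enumerate}[(1)]
\item each vertex is on at most $R$ edges of $L$, and each edge of $L$ lies in at most $R$ triangles of $\G$;
\item each edge of $X$ lies in at least $\Delta-1-R$ triangles of $\G$;
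\item each vertex is on at most $R$ edges of $X$ that lie in fewer than $\Delta-1$ triangles of $\G$.
\end{enumerate}
Then every component of $X$ is a complete graph.
\end{lemma}

\begin{proof}
Write $X[v]$ for the closed neighbourhood of $v$ in $X$. Let $uv$ be an edge of $X$. At most $2R$ triangles on $uv$ contain an edge of $L$, so (2) gives $|X[v]\setminus X[u]|\le 3R$. It follows that two vertices at distance $2$ in $X$ have at least $\Delta+1-6R$ common neighbours in $X$. This number exceeds $R$. By (1), no edge of $L$ joins two vertices at distance $2$ in $X$.

Suppose that some vertices $u$ and $x$ are at distance $2$ in $X$. By (3), at least $\Delta+1-7R$ of their common neighbours $w$ in $X$ are such that $uw$ lies in at least $\Delta-1$ triangles of $\G$. For such a $w$, the edge $uw$ lies in at most $\Delta-2$ triangles of $X$, because $x\in X[w]\setminus X[u]$. So there is a triangle $uwy$ that contains an edge of $L$. If $uy$ were in $X$, then $wy\in L$ would join two vertices at distance $2$ in $X$. Hence $uy\in L$.

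Different vertices $w$ give different triangles. By (1), at most $R^2$ triangles contain an edge of $L$ at $u$. Thus $\Delta+1-7R\le R^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}(b)]
Let $\G$ have signature $\sigma(P)$. By~\eqref{eq:sizes}, for every edge $e$ we can write
\[
\epsilon(e)=b(e)+\sum_{j\in J(e)}q_j,\qquad 0\le b(e)\le h,
\]
for a non-empty set $J(e)$ of levels. This set is unique, since $q_j>h+\sum_{l<j}q_l$ for all $j$. Call $e$ {\em plain of level $j$} if $J(e)=\{j\}$, and {\em special} if $|J(e)|\ge2$. Each vertex is on $q_j$ plain edges of level $j$, and each of them lies in exactly $\Delta_j-1$ triangles. The special edges at a vertex correspond to the elements of $P$, so there are at most $h$ of them. Let $X_j$ be the spanning subgraph formed by the edges $e$ with $j\in J(e)$. It is regular of valence $q_j+n_{i(j)}-1=\Delta_j$.

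We prove by downward induction on $j$ that the components of $X_j$ are complete. Assume this for all levels $l>j$. A plain edge of such a level $l$ already has $\Delta_l-1$ triangles in $X_l$. Hence every triangle through it lies in $X_l$, and contains no plain edge of another level.

Let $\G_j$ be obtained from $\G$ by deleting the plain edges of all levels $l>j$. The remaining plain edges lose no triangles. Let $e=uv$ be special. It loses only triangles that lie in $X_l$ and contain a plain edge of level $l$, where $l>j$ and $l\in J(e)$. For a given $l$ there are at least $q_l$ such triangles, one for each plain edge of level $l$ at $u$, and at most $\Delta_l-1\le q_l+h$. The number $\epsilon_j(e)$ of triangles of $\G_j$ on $e$ therefore satisfies
\[
-2mh\le\epsilon_j(e)-\sum_{l\in J(e),\ l\le j}q_l\le h.
\]

We now check the hypotheses of Lemma~\ref{lem:clique} for $\G_j$, with $X=X_j$ and $R=R_j$. An edge of $\G_j$ outside $X_j$ is either plain of a lower level, or special with $j\notin J(e)$. There are at most $h+\sum_{l<j}q_l\le R_j$ such edges at a vertex, and each lies in at most that many triangles of $\G_j$. A plain edge of $X_j$ lies in $\Delta_j-1$ triangles. A special edge of $X_j$ lies in at least $q_j-2mh\ge\Delta_j-1-R_j$ triangles, and a vertex is on at most $h\le R_j$ special edges. Finally, $\Delta_j\ge8R_j^2$. The lemma applies, and the induction is complete.

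Let $E_i$ relate $u$ and $v$ if $u=v$ or if $uv$ is an edge of both $X_{2i-1}$ and $X_{2i}$. This is an intersection of two equivalence relations, so it is an equivalence relation. The edges at a vertex that lie in both $X_{2i-1}$ and $X_{2i}$ correspond to the pairs $(I,b)\in P$ with $i\in I$. Since $P$ is admissible, $E_i$ has size $n_i$ and all the conditions of $\cP$ hold.
\end{proof}

\section{Vertex-transitive graphs}
\label{sec:vt}

\subsection{Auxiliary results}

We call a relation of size $2$ a {\em matching}, and we identify it with a fixed-point-free involution of $V$. Equations between matchings $s,t,u$ can be imposed by adding the following {\em gadgets} to a partition system. Each use of a gadget introduces new auxiliary relations.
\begin{enumerate}[(G1)]
\item The matchings $s,t$ are disjoint and contained in a relation of size $4$.
\item The matchings $s,t,u$ are pairwise disjoint and contained in a relation of size $4$.
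\item The matchings $s,t,u$ and a relation of size $3$ are pairwise disjoint and contained in a relation of size $6$.
\item Let $p$ be an odd prime. Three relations $A_1,A_2,A_3$ of size $p$ are pairwise disjoint, disjoint from $s$ and $t$, and contained in a relation $B$ of size $p^2$. Each of the five families $\{A_1,s,t\}$, $\{A_2,s\}$, $\{A_2,t\}$, $\{A_3,s\}$, $\{A_3,t\}$ is contained in a relation of size $2p$.
\end{enumerate}

\begin{lemma}
\label{lem:gadget}
In any solution, {\rm(G1)} implies $st=ts$, {\rm(G2)} implies $st=ts=u$, {\rm(G3)} implies $sts=tst=u$, and {\rm(G4)} implies $(st)^p=1$.
\end{lemma}

\begin{proof}
The first two statements hold because the three perfect matchings of $K_4$ are the involutions of a Klein four-group.

In (G3), a class of size $6$ consists of two triples, and $s,t,u$ are disjoint perfect matchings between them. The points can be named $x_i,y_i$, for $i\in\Z_3$, so that $s,t,u$ join $x_i$ to $y_i,y_{i+1},y_{i-1}$, respectively. The statement follows.

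In (G4), each class of size $2p$ is a union of two $A_j$-classes, which the given matching interchanges. So $x=st$ maps each $A_1$-class to itself, and it permutes the $A_2$-classes and the $A_3$-classes. Within a $B$-class, an $A_i$-class and an $A_j$-class with $i\ne j$ meet in exactly one point.

Suppose that $x^n$ fixes a point $v$. Then $x^n$ preserves the $A_2$-class of $v$. It fixes this class pointwise, since it also preserves all $A_1$-classes. Every $A_3$-class in the $B$-class of $v$ now contains a fixed point, and so is fixed pointwise for the same reason. Thus all cycles of $x$ in a $B$-class have the same length. This length divides the size $p$ of $A_1$.
\end{proof}

Conversely, let $s,t,u$ be distinct involutions in a finite group. Coset relations satisfy (G1) if $s$ and $t$ commute, (G2) if $s,t,u$ lie in a Klein four-group, and (G3) if they lie in a subgroup isomorphic to $S_3$. They satisfy (G4) if $s$ and $t$ lie in a subgroup $\Z_p^2\rtimes\Z_2$ in which $\Z_2$ acts by inversion. In this last case we take $B=\Z_p^2$ and $A_1=\langle st\rangle$, and we let $A_2,A_3$ be two other subgroups of order $p$.

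\subsection{Proof of Theorem~\ref{the:vt}}

We use the following result, in the form given in~\cite[Theorem~2.1]{bw15}.

\begin{theorem}[Slobodskoi~\cite{s81}]
\label{the:slob}
There is a finitely presented group $G$ for which no algorithm decides whether a given word has non-trivial image in some finite quotient of $G$.
\end{theorem}

Let $w$ be a non-empty word. Introduce a new generator $o$ for the identity, and new generators for the inverses of the old ones and for the prefixes of the relators and of $w$. This gives, effectively, a presentation
\[
G=\langle Y\mid ab=c\ \text{ for all }(a,b,c)\in T\rangle
\]
in which $o,w\in Y$, and $(o,a,a),(a,o,a)\in T$ for all $a\in Y$.

Let $\cP_w$ be the partition system with matchings $l_a,r_a,t_a,u_a,v_a$, for $a\in Y$, and with the following gadgets and condition:
\begin{itemize}
\item (G1) for $l_a,r_b$, for all $a,b\in Y$;
\item (G3) for $l_a,t_b,u_c$ and for $r_b,t_a,v_c$, for all $(a,b,c)\in T$;
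\item $t_w$ and $t_o$ are disjoint.
\end{itemize}
The model below is the reflection group of a Dowling geometry~\cite{d73}. The use of two commuting copies of the generators goes back to Mihailova~\cite{m58}.

\begin{lemma}
\label{lem:word}
If $w$ has non-trivial image in a finite quotient of $G$, then $\cP_w$ has a group solution. If $\cP_w$ has a finite solution, then $w$ has non-trivial image in a finite quotient of $G$.
\end{lemma}

\begin{proof}
Let $Q$ be a finite quotient in which $w\ne1$. For $x\in Q$ and distinct $i,j\in\{1,2,3,4\}$, let $\tau_{ij}(x)$ be the involution of $Q\times\{1,2,3,4\}$ that interchanges $(y,i)$ and $(yx,j)$ for all $y$, and fixes the other points. For distinct $i,j,k$, the elements $\tau_{ij}(x)$, $\tau_{jk}(x')$, $\tau_{ik}(xx')$ are the three involutions of a group isomorphic to $S_3$. Moreover, $\tau_{12}(x)$ commutes with $\tau_{34}(x')$. Hence
\[
l_a=\tau_{12}(a),\quad r_a=\tau_{34}(a),\quad t_a=\tau_{23}(a),\quad u_a=\tau_{13}(a),\quad v_a=\tau_{24}(a)
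\]
give a group solution, with $K$ the symmetric group of $Q\times\{1,2,3,4\}$.

Now take a finite solution $V$, and let $\Sym(V)$ act on itself on the left by $x\cdot y=xyx^{-1}$. Put $\lambda_a=l_ol_a$ and $\rho_a=r_or_a$. By Lemma~\ref{lem:gadget}, every $\lambda_a$ commutes with every $\rho_b$. For $(a,b,c)\in T$ the same lemma gives
\[
\lambda_a\cdot t_b=l_ou_cl_o=t_c\qquad\text{and}\qquad\rho_b\cdot t_a=r_ov_cr_o=t_c.
\]
In particular, $\lambda_a\cdot t_o=t_a=\rho_a\cdot t_o$ for all $a$. It follows that
\[
\lambda_{a_1}\cdots\lambda_{a_n}\cdot t_o=\rho_{a_n}\cdots\rho_{a_1}\cdot t_o.
\]
So the finite groups $\langle\lambda_a:a\in Y\rangle$ and $\langle\rho_a:a\in Y\rangle$ have the same orbit $O$ through $t_o$.

For $(a,b,c)\in T$, both $\lambda_a\lambda_b$ and $\lambda_c$ send $t_o$ to $t_c$. They commute with the second group, so they agree on all of $O$. Thus $a\mapsto\lambda_a$ defines an action of $G$ on the finite set $O$. In this action $w$ sends $t_o$ to $t_w\ne t_o$.
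\end{proof}

By Lemma~\ref{lem:word} and Proposition~\ref{prop:red}, the word $w$ has non-trivial image in a finite quotient of $G$ if and only if some member of $\Sigma(\cP_w)$ is the signature of a graph in $\mathcal{C}$. The set $\Sigma(\cP_w)$ is finite and computable from $w$. Theorem~\ref{the:vt} now follows from Theorem~\ref{the:slob}. \qed

\section{Signatures with boundedly many distinct entries}
\label{sec:bounded}

The number of relations in $\cP_w$ grows with $w$. We now construct systems $\cP_p$ that have a fixed number of relations and depend on the prime $p$ only through one gadget (G4).

\subsection{A tiling problem with one parameter}

A {\em Wang tile} of dimension $d$ is a unit $d$-cube with a colour on each of its $2d$ facets. A {\em tiling} by a finite set of tiles assigns a tile to each point of $\Z^d$ so that touching facets have the same colour. Let $\be_1,\dots,\be_d$ be the standard basis of $\Z^d$. A planar tiling is {\em periodic} if it is invariant under $N\be_1$ and $N\be_2$ for some $N\ge1$.

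\begin{theorem}[Gurevich and Koryakov~\cite{gk72}; see also~\cite{bgg97}]
\label{the:gk}
No recursive family of finite sets of planar Wang tiles contains every set that has a periodic tiling and no set that has no tiling.
\end{theorem}

Using counters and Turing machines to control the periods of tilings is a standard technique; see, for example,~\cite{jv15}. We need the following form of it.

\begin{lemma}
\label{lem:tiles}
There is a finite set $\cW$ of Wang tiles of dimension $4$, and a computable map assigning an odd prime $p=p(T)$ to each finite set $T$ of planar Wang tiles, such that the following hold.
\begin{enumerate}[(a)]
\item If $T$ has a periodic tiling, then $\cW$ has a tiling invariant under $p\be_1$, $N\be_2$, $N\be_3$ and $N\be_4$ for some $N\ge3$.
\item If $\cW$ has a tiling invariant under $p\be_1$, then $T$ has a tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the colours of $T$ to be integers written in binary. Encode the list of tiles as the binary expansion of an integer $n$, and let $p(T)$ be the $n$-th odd prime. Each colour can then be written as a binary word of length $p(T)$.

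Consider the language of all quadruples of binary words that have length $p(T)$ for some $T$ and are the west, east, south and north colours of a tile of $T$. It is decidable in linear space. So it is decided by a deterministic one-tape machine $M$ that reads the four words on parallel tracks, never leaves the input cells, and always halts. A configuration of $M$ on $p$ cells is a word of length $p$ over a fixed finite alphabet $\Xi$. We let halting configurations repeat forever. Put $q=|\Xi|+1$. On an input of length $p$, the machine halts in fewer than $q^p-1$ steps.

We describe labellings of $\Z^4$ by local rules. A {\em row} is a line in direction $\be_1$, and the {\em next} row is its translate by $\be_2$. Each site carries a marker bit, a parity bit, a digit in base $q$, a carry bit, an alarm bit, four input bits and a symbol of $\Xi$. The rules are as follows.
\begin{enumerate}[(1)]
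\item The marker bit is constant in directions $\be_2,\be_3,\be_4$, and no two consecutive sites of a row are both marked. At an unmarked site, the parity bit differs from that of the preceding site in the row. The marked sites cut a row into {\em segments}, each starting at a marked site.
\item The digits on a segment of length $\ell$ represent an integer, least significant digit first. The carry bits make this integer increase by $1$ modulo $q^\ell$ in the next row. The alarm bit is constant along the whole row, and equals the carry out of the last site of each segment.
\item The input bits are constant in direction $\be_2$. The east bit at $x$ equals the west bit at $x+\be_3$, and the north bit at $x$ equals the south bit at $x+\be_4$.
\item If the alarm bit of a row is $1$, then each segment of the next row carries the initial configuration of $M$ on its input bits. Otherwise it carries the result of one step of $M$. The rejecting state never appears.
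\end{enumerate}
Each rule can be checked in a window of bounded size. Let the tiles of $\cW$ be the permitted patterns on a sufficiently large cube, and colour each facet by the part of the pattern that is shared with the neighbouring translate of the cube. Tilings by $\cW$ then correspond to valid labellings, with the same periods.

Suppose that a valid labelling is invariant under $p\be_1$. As $p$ is odd, rule (1) forces markers to exist. By (2), a segment of length $\ell$ makes the alarm bit equal to $1$ exactly once in every $q^\ell$ successive rows. The alarm bit is shared by the whole row, so all segments have the same length. This length divides $p$ and is at least $2$, so it is $p$. By (4), the machine accepts the input on every segment, and so this input is a tile of $T$. By (3), these tiles form a tiling in the directions $\be_3,\be_4$. This proves (b).

For (a), use segments of length $p$. Write the given periodic tiling on the input tracks, and run the counter and the machine with period $q^p$ in direction $\be_2$. Let $N$ be a common multiple of $q^p$ and the periods of the tiling.
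\end{proof}

\subsection{The system $\cP_p$}

From now on $\cW$ is fixed. A {\em flag} is a pair $\theta=(W,\omega)$, where $W\in\cW$ and $\omega\in\{+,-\}^4$. For each $i\in\{1,\dots,8\}$ we define a finite set $\Omega_i$ and a map $\kappa_i$ from flags to $\Omega_i$. For $a\in\{1,2,3,4\}$:
\begin{itemize}
\item $\Omega_a$ is a copy of the set of flags, and $\kappa_a(\theta)=\theta$;
\item $\Omega_{a+4}$ is a copy of the set of pairs (colour, sign vector), and $\kappa_{a+4}(W,\omega)$ consists of the colour of the facet of $W$ in direction $\omega_a\be_a$, together with $\omega$.
\end{itemize}
For $\gamma\in\Omega_a\cup\Omega_{a+4}$, let $\bar\gamma$ be obtained by changing the $a$-th sign. Let $\Omega$ be the disjoint union of the sets $\Omega_i$.

Let $\Phi$ be the symmetric group on the set $\Omega\times\{1,\dots,6\}$ together with two extra points, and let $\tau_0$ be the transposition of the extra points. For $\gamma\in\Omega$, let $\pi_\gamma\in\Phi$ be the product of the three transpositions that interchange $(\gamma,2j-1)$ and $(\gamma,2j)$ for $j=1,2,3$. Let $\eta\in\Phi$ be the involution $(\gamma,j)\mapsto(\bar\gamma,j)$, so that $\eta\pi_\gamma\eta=\pi_{\bar\gamma}$. The groups $F_i=\langle\pi_\gamma:\gamma\in\Omega_i\rangle$ are elementary abelian of rank at least $16$. They generate their direct product $F$.

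For a flag $\theta$ put
\[
\alpha_i(\theta)=\pi_{\kappa_i(\theta)},\qquad\delta_i(\theta)=\alpha_1(\theta)\cdots\alpha_i(\theta).
\]
Let $D\subseteq F$ consist of all the elements $\pi_\gamma$ and $\delta_i(\theta)$. Let $Z$ be the set of the involutions of $\Phi$ that are not in $D$. It contains $\eta$, all products of one or two disjoint transpositions, and all involutions that move an extra point.

For an odd prime $p$, the system $\cP_p$ consists of the following.
\begin{enumerate}[(S1)]
\item Matchings $s_1,\dots,s_8$, with (G1) for $s_i,s_j$ whenever $i\not\equiv j\pmod4$, and with (G4) for $s_5,s_1$ and the prime $p$.
\item For each relation in (S1), auxiliary ones included, a further relation whose size is $|\Phi|$ times as large. These relations are subject to no conditions.
\item A matching $z_f$ for each $f\in Z$. We impose (G2) for each Klein four-subgroup of $\Phi$ whose involutions all lie in $Z$, and (G3) for the three transpositions on any three points.
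\item For each $i$, the gadget (G1) for $s_i,z_\tau$ for every transposition $\tau\in\Phi$, and a matching $t_i$ with (G2) for $s_i,z_\eta,t_i$.
\item For each $i$, a relation $Q_i$ of size $|F_i|$ that contains $z_f$ for all $f\in F_i\cap Z$, and a matching $x_i\subseteq Q_i$, with (G1) for $t_i,x_i$.
\item Matchings $y_2,\dots,y_8$, with (G2) for $y_{i-1},x_i,y_i$, where $y_1=x_1$. Each of $x_1,\dots,x_8$ and $y_8$ is disjoint from $z_f$ for all $f\in F\cap Z$.
\end{enumerate}
The number $m$ of relations in $\cP_p$ does not depend on $p$.

The matchings $z_f$ will give an action of $\Phi$, and the $x_i$ will record a flag at each point. We introduce no matchings for the elements of $D$, so that the profile of a point does not reveal its flag. The relations in (S2) serve only to keep the triangle counts independent of the flag.

\subsection{From solutions to tilings}

\begin{lemma}
\label{lem:sound}
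If $\cP_p$ has a solution, finite or not, then $\cW$ has a tiling invariant under $p\be_1$.
\end{lemma}

\begin{proof}
Let $V$ be a solution. By (S3) and Lemma~\ref{lem:gadget}, the matchings $z_\tau$ for the adjacent transpositions $\tau$ satisfy the Coxeter relations of $\Phi$. They therefore define an action of $\Phi$ on $V$. By (G3), every transposition $\tau$ acts as $z_\tau$.

Let $f$ be an involution that has $\tau_0$ as one of its cycles. Multiplying $\tau_0$ by the other cycles of $f$ one at a time, and applying (G2) at each step, we see that $f$ acts as $z_f$. If $f\in Z$ fixes both extra points, then (G2) for $f,\tau_0,f\tau_0$ shows that $f$ also acts as $z_f$. This applies to $\eta$ and to all $f\in F\cap Z$. Every involution of $\Phi$ is conjugate to one that has $\tau_0$ as a cycle, and so has no fixed point on $V$. Hence $F$ acts freely on $V$.

The set $F_i\cap D$ is the basis $\{\pi_\gamma:\gamma\in\Omega_i\}$ of $F_i$. So $F_i\cap Z$ contains all products of two or three distinct basis elements, and these generate $F_i$. The classes of $Q_i$ are therefore exactly the orbits of $F_i$. By (S5) and (S6), for each $v\in V$ there is a unique $\gamma_i(v)\in\Omega_i$ such that
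\[
vx_i=v\,\ell_i(v),\qquad\text{where }\ell_i(v)=\pi_{\gamma_i(v)}.
\]

Put $\mu_i(v)=\ell_1(v)\cdots\ell_i(v)$. We claim that $vy_i=v\,\mu_i(v)$ for all $v$. This holds for $i=1$. Assume it for $i-1$. Since $y_{i-1}x_i=x_iy_{i-1}$ and $F$ acts freely, we have
\[
\mu_{i-1}(v)\,\ell_i(vy_{i-1})=\ell_i(v)\,\mu_{i-1}(vx_i)
\]
in $F$. Comparing the components in $F_i$ gives $\ell_i(vy_{i-1})=\ell_i(v)$. As $y_i=y_{i-1}x_i$, the claim follows.

The condition on $y_8$ now shows that $\mu_8(v)\in D$. This element has a non-trivial component in every $F_i$, so it equals $\delta_8(\theta(v))$ for a unique flag $\theta(v)$. In other words, $\gamma_i(v)=\kappa_i(\theta(v))$ for all $i$.

By (S4), each $s_i$ commutes with $\Phi$, and $t_i=s_i\eta$. Hence
\[
vx_it_i=vt_i\,\bigl(\eta\,\ell_i(v)\,\eta\bigr)\qquad\text{and}\qquad vt_ix_i=vt_i\,\ell_i(vt_i).
\]
These two points are equal by (S5), so
\begin{equation}
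\label{eq:move}
\kappa_i(\theta(vt_i))=\overline{\kappa_i(\theta(v))}.
\end{equation}
Thus, for $a\le4$, the matching $t_a$ keeps the tile and changes the $a$-th sign. The matching $t_{a+4}$ changes the $a$-th sign and keeps the colour of the facet in direction $\omega_a\be_a$.

Put $w_a=t_{a+4}t_a=s_{a+4}s_a$. By (S1), the permutations $w_1,\dots,w_4$ commute and $w_1^p=1$. Applying suitable matchings $t_a$, we find a point $v$ whose flag has all signs positive. By~\eqref{eq:move}, if a point $u$ has all signs positive, then so has $uw_a$. Moreover, the tile at $uw_a$ fits next to the tile at $u$ in direction $\be_a$. The required tiling places the tile of $\theta(vw_1^{n_1}\cdots w_4^{n_4})$ at $(n_1,\dots,n_4)$.
\end{proof}

\subsection{From tilings to uniform solutions}

\begin{lemma}
\label{lem:complete}
Suppose that $\cW$ has a tiling invariant under $p\be_1$, $N\be_2$, $N\be_3$ and $N\be_4$, where $N\ge3$. Then $\cP_p$ has a finite uniform solution whose profile has at most $2^{m+4^m}$ distinct elements.
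\end{lemma}

\begin{proof}
For $a=2,3,4$, let $K_a$ be the dihedral group of order $2N$ generated by the following permutations of $\Z_N\times\{+,-\}$:
\[
s_a\colon(n,\pm)\mapsto(n,\mp),\qquad s_{a+4}\colon(n,\pm)\mapsto(n\pm1,\mp).
\]
Let $K_1=\Z_p^2\rtimes\Z_2$, with $\Z_2$ acting by inversion, and let $s_1,s_5$ be two distinct involutions in it. Choose subgroups $A_1,A_2,A_3$ as described after Lemma~\ref{lem:gadget}. The quotient $K_1/A_2$ is dihedral of order $2p$ and is generated by the images of $s_1$ and $s_5$. Through it, $K_1$ acts on $\Z_p\times\{+,-\}$ by the same formulas.

Put $K_0=K_1\times K_2\times K_3\times K_4$ and $V=K=\Phi\times K_0$. For $v\in K$, let $(n_a,\omega_a)$ be the image of $(0,+)$ under the $K_a$-component of $v$. Let $\theta(v)$ be the flag consisting of the tile at $(n_1,\dots,n_4)$ and the sign vector $\omega$. Then $\theta$ is constant on the cosets of $\Phi$, and $\kappa_i(\theta(vs_i))=\overline{\kappa_i(\theta(v))}$ for all $i$.

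We satisfy (S1), (S3) and (S4) by coset relations, with $z_f=f$ and $t_i=s_i\eta$. If a relation in (S1) is given by $H\le K_0$, then its companion in (S2) is given by $\Phi\times H$. The relation $Q_i$ is given by $F_i$. Call all of these relations {\em constant}. Next, define
\[
vx_i=v\,\alpha_i(\theta(v)),\qquad vy_i=v\,\delta_i(\theta(v)).
\]
These are matchings, because $\theta$ is constant on the cosets of $\Phi$. The matchings $y_{i-1},x_i,y_i$ are pairwise disjoint and are the involutions of a Klein four-group. The matchings $x_i$ and $t_i$ are disjoint, and they commute because
\[
\alpha_i(\theta(v))\,\eta=\eta\,\alpha_i(\theta(vs_i)).
\]
The orbits of these four-groups give the auxiliary relations in (S5) and (S6). The disjointness conditions in (S6) hold because $\alpha_i(\theta)$ and $\delta_i(\theta)$ lie in $D$. So we have a solution.

Let $U$ be the union of the subgroups used in (S2). Every relation of the solution is contained in a relation from (S2). So the graph of the solution joins $v$ to $vx$ exactly when $x\in U\setminus\{1\}$, and this edge lies in
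\[
\beta(x)=|U\cap xU|-2
\]
triangles. Since $U=\Phi\times U_0$ for a subset $U_0$ of $K_0$, the number $\beta(x)$ depends only on the $K_0$-component of $x$. The set of constant relations that contain the edge $\{v,vx\}$ depends only on $x$.

At a point $v$ with flag $\theta$, the non-constant relations involve only the edges $\{v,vx\}$ for which $x$ is one of the following distinct elements:
\[
t_i,\qquad\alpha_i(\theta),\qquad\delta_i(\theta)\ \ (i\ge2),\qquad\alpha_i(\theta)\,\eta\,s_i.
\]
For each entry of this list, neither the $K_0$-component nor the set of non-constant relations containing the edge depends on $\theta$. We check the same for the constant relations.
\begin{itemize}
\item The element $t_i$ does not depend on $\theta$.
\item The subgroups used in (S1), (S3) and (S4) contain no element of $D$. So $\alpha_i(\theta)$ lies exactly in $F_i$ and in the subgroups from (S2). For $i\ge2$, the element $\delta_i(\theta)$ lies exactly in the subgroups from (S2).
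\item The element $\alpha_i(\theta)\eta$ has order $4$, whereas the $\Phi$-components of the elements used in (S1) and (S4) have order at most $2$. The subgroups in (S3) and the groups $F_j$ lie in $\Phi$. So $\alpha_i(\theta)\eta s_i$ lies exactly in those subgroups from (S2) that contain $s_i$.
\end{itemize}
Hence the profile of $v$ does not depend on $\theta$, and the solution is uniform.

Finally, $U$ is a union of at most $m$ subgroups. By inclusion and exclusion, $|U\cap xU|$ is a signed sum of at most $4^m$ terms $|H\cap xH'|$, where $H$ and $H'$ range over the intersections of these subgroups. Each term equals $0$ or $|H\cap H'|$. So $\beta$ takes at most $2^{4^m}$ values. There are at most $2^m$ sets $I(e)$, and the bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main} and Corollary~\ref{cor:main}}

Let $m$ be the number of relations in $\cP_p$, and put $r=2m+2^{m+4^m}$. Suppose that $\mathcal{S}$ is a recursive set of sequences with at most $r$ distinct entries, and that $\mathcal{S}$ contains all such sequences that are finitely realisable and none that are unrealisable. Given a finite set $T$ of planar Wang tiles, compute $p=p(T)$, and accept $T$ if the finite set $\Sigma(\cP_p)$ meets $\mathcal{S}$.

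If $T$ has a periodic tiling, then it is accepted, by Lemma~\ref{lem:tiles}(a), Lemma~\ref{lem:complete} and Proposition~\ref{prop:red}(a). If $T$ is accepted, then some member of $\Sigma(\cP_p)$ is the signature of a girth-regular graph of girth $3$. In that case $T$ has a tiling, by Proposition~\ref{prop:red}(b), Lemma~\ref{lem:sound} and Lemma~\ref{lem:tiles}(b). This contradicts Theorem~\ref{the:gk}, and so proves Theorem~\ref{the:main}.

A bound as in Corollary~\ref{cor:main}(a) would allow finite realisability to be decided by exhaustive search, so no such bound exists.

For part (b), note first that the finitely realisable sequences form a recursively enumerable set. Let $\sigma$ have a positive entry. By K\"onig's lemma, $\sigma$ is unrealisable if and only if, for some $n$, there is no rooted graph in which every vertex within distance $n$ of the root has triangle counts $\sigma$. For each $n$ this is a finite check. Sequences without a positive entry are unrealisable, so the unrealisable sequences also form a recursively enumerable set. If (b) failed, these two sets would be complementary among the sequences with at most $r$ distinct entries. Both would then be recursive, contrary to Theorem~\ref{the:main}. \qed

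\section{Concluding remarks}

All our graphs have girth $3$. This is enough to show that Question~\ref{q:main} has no algorithmic answer, but we do not know whether it is decidable for any fixed $g\ge4$. For $g=4$ it is natural to replace the cliques by complete bipartite graphs. However, two such subgraphs that share a $4$-cycle create many further $4$-cycles, and the induction in the proof of Proposition~\ref{prop:red}(b) then fails.

The value of $r$ given by the proof is very large, and we have not tried to reduce it. The case $r=1$ is the existence problem for edge-girth-regular graphs of girth $3$, and our results say nothing about it. We also do not know whether the number of distinct entries can be bounded in Theorem~\ref{the:vt}, since the solutions constructed in Lemma~\ref{lem:complete} need not be group solutions.

\end{document}
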